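\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=0.75in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Sharp Time Scales for Energy Conservation in the Symplectic Pseudo-Spectral Solution of the (1+1)D Nonlinear Klein-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This study proves long-time energy conservation for the Fourier pseudo-spectral St\o rmer-Verlet discretization of the $(1+1)$D nonlinear Klein-Gordon equation at a fixed Courant number. The data may have any finite energy, so kinks, breathers, and collisions are covered. No smallness, additional smoothness, or genericity of the mass is assumed. With timestep $\tau$ and Courant number $\nu=\tau k_{\max}$, an explicit discrete energy changes by at most $C(\tau^2+t\tau^r)$ for $t\le c\tau^{-r}$. One can take $r=3$ in the whole stability range $\nu<2$, and any $r<m+2$ when $\nu<2\sin(\pi/(2m-2))$ with $m\ge3$. For quartic potentials, $m+2$ improves to $3m-2$. Standing waves show that the exponents $3$ and $5$ are optimal, the first already for the $\phi^4$ and sine-Gordon models. The bounds also hold for a class of filtered spectral Laplacians, and refocusing wave packets show that in this class $m+2$ is optimal for every $m\ge4$. At $\nu=1/2$, the energy error remains $\mathcal O(\tau^2)$ up to times $\tau^{-7+\varepsilon}$ for sine-Gordon and $\tau^{-17+\varepsilon}$ for $\phi^4$.
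\end{abstract}

\section{Introduction}

Kinks, breathers, and kink-antikink collisions are the characteristic solutions of the nonlinear Klein-Gordon equation in one space dimension~\cite{Manton,Campbell}. Their amplitudes are of order one, and phenomena such as multi-bounce scattering emerge only after long integration. A simulation of them is credible only while the scheme neither creates nor destroys an appreciable amount of energy.

A standard solver couples Fourier collocation with the St\o rmer-Verlet method. Herho and Kaban~\cite{Herho} implement it in the library \texttt{amangkurat}. They infer long-term preservation of the Hamiltonian structure from symplecticity, illustrate the solver on four scenarios, and leave quantitative energy conservation to future work. The classical backward error analysis behind this inference~\cite{BG,HLW} requires the product of the timestep $\tau$ and the largest frequency $k_{\max}$ to tend to zero. In practice this product, the Courant number $\nu$, is held fixed, and the library caps it at $1/2$. Fully nonlinear problems in this regime are a recognized challenge in geometric integration~\cite{Hairer}.

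Several rigorous results are available. Cano~\cite{Cano} studied the invariants of full discretizations for smooth solutions. Cohen, Hairer, and Lubich~\cite{CHL} proved long-time conservation at fixed $\nu$ for small smooth data under non-resonance conditions, and Abou Khalil and Bernier~\cite{AKB} treated small data in the energy space for mollified impulse methods. The closest result without a smallness assumption is that of Faou and Gr\'ebert~\cite{FG} on splitting methods. For polynomial Hamiltonians of degree $q$, on bounded sets of the Wiener algebra, they construct a modified flow with one-step defect $\mathcal O(\tau^{1+(d-2)/(q-2)})$, provided that any $d$ phase increments add up to less than $2\pi$. For a quartic potential at $\nu=1/2$, where $d=12$, this corresponds to a drift rate $\tau^5$. Related results for Schr\"odinger equations, including soliton stability, are given in~\cite{BFG,FMS}.

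This work proves drift bounds for all finite-energy data, for non-polynomial as well as polynomial potentials, and for every stable Courant number. At $\nu=1/2$ the rate is $\tau^{19-\varepsilon}$ for $\phi^4$ and $\tau^{9-\varepsilon}$ for sine-Gordon (Theorem~\ref{thm:main}). We also construct solutions that attain the general exponents, for the unmodified scheme when $1\le\nu<2$ and for slightly filtered schemes at smaller $\nu$ (Theorems~\ref{thm:standing} and~\ref{thm:talbot}). The proof has two parts. First, energy is created only when sufficiently many grid-scale waves meet. Second, the numerical dispersion of the St\o rmer-Verlet method keeps such waves spread out for most of the time.

Several ingredients have precedents. Testing a symmetric scheme against a time derivative is the device of Hairer and Lubich~\cite{HL}, and Bernier and Faou~\cite{BF} treat the failure of a lattice conservation law as an aliasing error. The resonant Verlet timesteps are familiar from molecular dynamics~\cite{Schlick}. Bounding the increment of a modified energy by Strichartz estimates is standard in the $I$-method~\cite{Bourgain}, and discrete Strichartz estimates have been used in convergence proofs~\cite{IZ,ORS}. Our main external tool is the discrete restriction theorem of Bourgain and Demeter~\cite{BD}. To our knowledge, it has not previously been applied to numerical energy drift.

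\section{Methods}

\subsection{Mathematical Formulation}

We consider real $L$-periodic solutions of
\begin{equation}
\partial_t^2u-\partial_x^2u+V'(x,u)=0,
\end{equation}
where the prime denotes $\partial_u$. The potential $V\ge0$ is smooth and $L$-periodic in $x$. We assume that it is either periodic in $u$ or coercive, meaning that $V\to\infty$ as $|u|\to\infty$, uniformly in $x$. The argument $x$ is usually omitted.

This includes the linear, $\phi^4$, and sine-Gordon potentials $u^2/2$, $(u^2-1)^2/4$, and $1-\cos u$. A single kink needs some care, because sampling it on a periodic grid creates a jump whose energy diverges under refinement. For a sine-Gordon field of topological charge $Q$ we therefore write $\phi=u+2\pi Qx/L$ and take $V=1-\cos(u+2\pi Qx/L)$. For a $\phi^4$ kink on an interval of length $L/2$ we impose $u(x+L/2)=-u(x)$. The scheme below preserves this symmetry on grids with an even number of points.

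\subsection{Numerical Scheme}

Let $h=L/N$ and $x_j=jh$. For grid functions we write $\ip fg=h\sum_jf_jg_j$, $\|f\|_q^q=h\sum_j|f_j|^q$, $\|f\|=\|f\|_2$, and $(\nabla f)_j=f_{j+1}-f_j$. The Fourier modes are $e^{ij\kappa}$ with $\kappa\in(2\pi/N)\Z\cap(-\pi,\pi]$, and $P_\delta$ is the projection onto $|\kappa|\ge\delta$. The St\o rmer-Verlet recurrence is
\begin{equation}
u^{k+1}-2u^k+u^{k-1}=-\tau^2\left[Au^k+V'(u^k)\right].
\label{eq:scheme}
\end{equation}
The pair $(u^0,u^1)$ determines $u^k$ for all $k\in\Z$. We write $\tau^2A=2-2\cos\Theta$, where $\Theta$ is the Fourier multiplier whose even symbol $\theta(\kappa)$ is the phase advance per step. In the unfiltered scheme of~\cite{Herho}, $A$ has symbol $\kappa^2/h^2$, so that
\begin{equation}
\theta(\kappa)=\theta_\nu(\kappa):=2\arcsin\frac{\nu|\kappa|}{2\pi},\qquad \nu=\frac{\pi\tau}{h}.
\end{equation}

More generally, we allow any phase such that, for an integer $m\ge2$ and a constant $c_0\in(0,1)$,
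\begin{equation}
\theta(0)=0,\quad \theta'\ge c_0,\quad \theta''(\kappa)\ge c_0\kappa\ \text{ on }[0,\pi],\quad \|\theta\|_{C^3[0,\pi]}\le c_0^{-1},\quad c_0\le\frac\tau h\le c_0^{-1},\quad (m-1)\theta(\pi)\le\pi-c_0 .
\label{eq:class}
\end{equation}
For fixed $\nu$, the unfiltered scheme satisfies~\eqref{eq:class} with some $c_0$ exactly when
\begin{equation}
0<\nu<\nu_{m-1},\qquad\text{where}\quad \nu_m:=2\sin\frac{\pi}{2m}.
\end{equation}
Thus $\nu_1=2$ is the linear stability limit, $\nu_2=\sqrt2$, and $\nu_3=1$.

Set $\bar u^k=(u^{k+1}+u^k)/2$, $p^k=(u^{k+1}-u^k)/\tau$, $M=\Theta/\sin\Theta$, and $W(f)=h\sum_jV(x_j,f_j)$. The discrete energy is
\begin{equation}
\E^k=H^k+\tfrac12\left[W(u^k)+W(u^{k+1})\right],\qquad
H^k=\tfrac12\ip{M\cos^2(\Theta/2)p^k}{p^k}+\tfrac12\ip{MA\bar u^k}{\bar u^k}.
\end{equation}
The weights $M\cos^2(\Theta/2)$ and $M$ have symbols $1+\mathcal O(\kappa^2)$. On smooth states, $\E^k$ therefore differs by $\mathcal O(\tau^2)$ from the unweighted energy. On arbitrary states their ratio lies between the extreme values of the weights, which for $\nu=1/2$ are within $[0.978,1.044]$. Some weighting is necessary, since the unweighted energy of a linear grid-scale standing wave oscillates by a fixed fraction.

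Expanding the definition gives $2\tau^2H^k=\ip{Mu^{k+1}}{u^{k+1}}+\ip{Mu^k}{u^k}-2\ip{M\cos\Theta\,u^{k+1}}{u^k}$. Together with~\eqref{eq:scheme}, this yields
\begin{equation}
H^k-H^{k-1}=-\ip{V'(u^k)}{MD_0u^k},\qquad D_0u^k=\tfrac12(u^{k+1}-u^{k-1}).
\label{eq:work}
\end{equation}

Below, $h$ is sufficiently small. Constants in $\lesssim$, $\asymp$, and $\mathcal O$ may depend on $V$, $L$, $m$, $c_0$, an energy bound $R$, and fixed auxiliary parameters. They never depend on $h$ or on the number of steps.

\begin{lemma}\label{lem:apriori}
Let $\E^k\le R$ and $f\in\{u^k,u^{k+1}\}$. Then $\|u^{k+1}-u^k\|+\|\nabla f\|+\|\nabla V'(f)\|\lesssim h$ and $|\E^{k\pm1}-\E^k|\lesssim\tau$. If $V$ is coercive, then also $\|f\|_\infty\lesssim1$.
\end{lemma}

\begin{proof}
The weights are bounded above and below, $\tau^2\ip{Af}f\asymp\|\nabla f\|^2$, and $V\ge0$. Hence $\|p^k\|\lesssim1$ and $\|\nabla\bar u^k\|\lesssim h$, which gives $\|\nabla f\|\lesssim h$. By Cauchy-Schwarz, the oscillation of $f$ is bounded. In the coercive case, $W(f)\le2R$ bounds one value of $f$ and hence all of them. In both cases, each derivative of $V$ is bounded within any fixed distance of the values of $f$, so $\|\nabla V'(f)\|\lesssim h$. The recurrence gives $\|p^{k\pm1}\|\lesssim1$. Since $\|\cdot\|_\infty\le h^{-1/2}\|\cdot\|$, the neighboring time levels are within $\mathcal O(h^{1/2})$ of $f$ in the maximum norm. Thus $W$ and, by~\eqref{eq:work}, $H$ change by $\mathcal O(\tau)$ in one step.
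\end{proof}

\subsection{Drift Analysis}

We first show that the drift is controlled by the high Fourier modes of the computed solution, however large the low modes are. Put $g=2m-4$ if $V$ is a polynomial of degree at most four in $u$, and $g=0$ otherwise.

\begin{proposition}\label{prop:tail}
Assume~\eqref{eq:class}. For all $R,S>0$ there is $\delta>0$ such that, if $\E^k\le R$ for $0\le k\le n$ and $t=n\tau$, then
\begin{equation}
|\E^n-\E^0|\lesssim\tau^2+t\tau^S+\tau^g\sum_{k=0}^n\|P_\delta u^k\|_{2m}^{2m}.
\label{eq:tail}
\end{equation}
\end{proposition}

The proof occupies Sections~\ref{sec:balance} and~\ref{sec:cancel}. Fix an integer $K\ge2S+2$ and put $\gamma=c_0/2$. The parameter $\beta>0$ will be chosen small in terms of $K$ and $c_0$, and $\delta=\beta/4$. Let $\chi$ be a smooth even function that is supported in $[-1,1]$ and equals one on $[-1/2,1/2]$.

\subsubsection{Space-Time Multipliers and the Energy Balance}\label{sec:balance}

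By Lemma~\ref{lem:apriori}, $\E^k\le R+1$ for $-n_*\le k\le n+n_*$ with some integer $n_*\asymp1/\tau$. We extend $u$ from this interval to a time-periodic sequence $v$ by repeated even reflection at the endpoints. Every lattice function in the proof is then a finite sum of modes $e^{i(k\xi+j\kappa)}$. All first differences of $v$ are $\mathcal O(h)$ in $\|\cdot\|$ and $\mathcal O(h^{1/2})$ in $\|\cdot\|_\infty$. With $F=V'(v)$, we have
\begin{equation}
\mathcal Lv=-\tau^2F+e,\qquad\text{where $\mathcal L$ has symbol }\ \ell(\xi,\kappa)=2\cos\xi-2\cos\theta(\kappa).
\label{eq:ext}
\end{equation}
The residual $e$ is bounded and, by time reversibility, vanishes except at the reflection times.

Let $d(k)$ be the distance from $k$ to $[0,n]$. We call $f$ \emph{negligible} if $\|f^k\|_\infty\lesssim h^{K/2}(1+d(k))^K$ for all $k$. The residual $e$ is negligible. We also use the norms
\[
\tn f_q^q=\sum_{k\in\Z}(1+d(k))^{-2}\|f^k\|_q^q,\qquad \tn f_\infty=\sup_k\|f^k\|_\infty .
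\]
A doubly $2\pi$-periodic symbol is \emph{admissible} if it and each of its $\xi$-derivatives are bounded and Lipschitz in $\kappa$, uniformly in $h$. Integration by parts in $\xi$, followed by Cauchy-Schwarz and Parseval's identity in $\kappa$, shows that its kernel $\mathcal K$ satisfies $\sum_{k,j}(1+|k|)^a|\mathcal K(k,j)|\lesssim1$ for each $a$. Since $1+d(k+l)\le(1+|l|)(1+d(k))$, admissible multipliers preserve negligible functions and are bounded in $\tn\cdot_q$ for $1\le q\le\infty$. If a symbol is smooth in both variables, its kernel decays rapidly in both.

Choose a smooth, odd, $2\pi$-periodic function $\sigma$ with $\sigma(\xi)=\xi$ for $|\xi|\le\pi-\gamma$. Let $D$ and $\Pi$ have the symbols $i\sigma(\xi)$ and $\chi(\xi/\beta)$. All cutoffs are defined on $[-\pi,\pi]$ and extended periodically. The failure of the chain rule for $D$ is measured by
\begin{equation}
X=V'(v)\,Dv-D[V(v)],\qquad Y^k=h\sum_jX^k_j .
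\end{equation}

\begin{lemma}\label{lem:balance}
We have $\E^n-\E^0=-\sum_{k=1}^n(\Pi Y)^k+\mathcal O(\tau^2+nh^{K/2})$.
\end{lemma}

\begin{proof}
We first replace $MD_0$ by $D$ in~\eqref{eq:work}. The quotient
\[
b(\xi,\kappa)=\frac{(\theta/\sin\theta)\sin\xi-\sigma(\xi)}{2\cos\xi-2\cos\theta}
\]
is admissible. Indeed, $\xi/\sin\xi=\Gamma(\cos\xi)$ with $\Gamma$ smooth on $(-1,1]$. For $|\xi|\le\pi-\gamma$ the numerator is therefore $[\Gamma(\cos\theta)-\Gamma(\cos\xi)]\sin\xi$, and $b$ is smooth in $(\xi,\cos\theta)$. For the other $\xi$ the denominator is bounded away from zero, because $\theta\le\pi-2\gamma$.

Let $B$ have symbol $ib$. By~\eqref{eq:ext}, $MD_0v=Dv-\tau^2BF+Be$, and $Be$ is negligible. Since $b$ is real, odd in $\xi$, and even in $\kappa$, we can write $(BF)^k=\sum_lB_{k-l}F^l$ with symmetric operators $B_l=-B_{-l}$ of rapidly decaying norm. In $\sum_{k=1}^n\ip{F^k}{(BF)^k}$ the terms with $1\le l\le n$ cancel in pairs, and the remaining terms sum to $\mathcal O(1)$. Writing $W^k=W(v^k)$, we obtain
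\[
H^n-H^0=-\sum_{k=1}^n\left[Y^k+(DW)^k\right]+\mathcal O(\tau^2+nh^{K/2}).
\]

Away from the reflection times, Taylor's formula gives
\[
W^{k+1}-2W^k+W^{k-1}=-\tau^2\ip{F^k}{Av^k+F^k}+\mathcal O(h^2)=\mathcal O(h^2),
\]
because $\tau^2|\ip F{Av}|\lesssim\|\nabla F\|\|\nabla v\|$. At the reflection times this second difference is bounded. The function $\sigma(\xi)-\sin\xi$ vanishes to third order at zero, so $D-D_0$ is the product of a first difference, a smooth multiplier, and a second difference. Summation telescopes the first difference, and the reflection times lie at distance $\gtrsim1/\tau$ from the endpoints. Hence
\[
\sum_{k=1}^n(DW)^k=\sum_{k=1}^n(D_0W)^k+\mathcal O(\tau^2)=\tfrac12(W^{n+1}+W^n)-\tfrac12(W^1+W^0)+\mathcal O(\tau^2).
\]

Finally, the kernel $(\mathcal D_l)$ of $D$ has sum zero, so
\[
X^k=-\sum_l\mathcal D_l\left[V(v^{k-l})-V(v^k)-V'(v^k)(v^{k-l}-v^k)\right].
\]
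Since $\|v^{k-l}-v^k\|\lesssim|l|h$, we get $|Y^k|\lesssim h^2$. The operator $1-\Pi$ is a first difference times a smooth multiplier, and so $\sum_{k=1}^n((1-\Pi)Y)^k=\mathcal O(h^2)$.
\end{proof}

\subsubsection{Cancellation of Non-Resonant Interactions}\label{sec:cancel}

Let $U$ be obtained from $v$ by the multiplier $s_0=\chi(\xi/\beta)\chi(\kappa/\beta)$, and put $z=v-U$. The kernel of $s_0$ decays rapidly and has sum one. Thus $\tn z_\infty\lesssim h^{1/2}$, and $|U(y)-U(y_0)|\lesssim h^{1/2}|y-y_0|$ for lattice points $y,y_0\in\Z^2$. The background $U$ is large, but smooth functions of it contain almost only low frequencies.

\begin{lemma}\label{lem:slow}
For $0\le i\le K$ there is a bounded lattice function $a_i$, with spectrum in $|\xi|,|\kappa|\le2K\beta$, such that uniformly on the lattice
\[
\partial_u^iV(U)=a_i+\mathcal O(h^{K/2}),\qquad \partial_u^{i+1}V(U)\,DU=Da_i+\mathcal O(h^{K/2}).
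\]
If $\partial_u^iV\equiv0$, then $a_i=0$.
\end{lemma}

\begin{proof}
Put $f=\partial_u^iV$, and define $a_i$ by applying the multiplier $\chi(\xi/2K\beta)\chi(\kappa/2K\beta)$ to $f(U)$. Fix $y_0$ and set $T=\sum_{l<K}f_l(x)(U-U(y_0))^l$. Here $f_l$ is the Fourier series of $x\mapsto\partial_u^lf(x,U(y_0))/l!$, truncated to wavenumbers of modulus at most $\beta/h$. Smoothness in $x$ and Taylor's formula give
\[
|f(U)-T|(y)\lesssim h^{K/2}(1+|y-y_0|)^K .
\]
At the point $y_0$, a smooth multiplier therefore gives the same value on $f(U)$ and on $T$, up to $\mathcal O(h^{K/2})$. The spectrum of $T$ lies in $|\xi|,|\kappa|\le K\beta$. There the cutoff equals one and $\sigma(\xi)=\xi$, so the cutoff fixes $T$, and $D$ acts on $T$ by the Leibniz rule. Evaluating at $y_0$ gives the first claim, and also $D[f(U)]=f'(U)DU+\mathcal O(h^{K/2})$. The second claim follows because $D$ is bounded in $\tn\cdot_\infty$.
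\end{proof}

We next separate the part of $z$ that propagates. Choose $\beta'>0$ so small that $|\ell|\le\beta'$ implies $\bigl||\xi|-\theta(\kappa)\bigr|\le\beta/4$, and let $w$ be obtained from $z$ by the multiplier $\chi(\ell/\beta')$. Convexity gives
\begin{equation}
\theta(\kappa)\le\theta(\pi)|\kappa|/\pi\le|\kappa| .
\label{eq:convex}
\end{equation}
If $|\ell|\le\beta'$ and $|\kappa|<\delta$, then $|\xi|<\beta/2$ and so $s_0=1$. Hence $w$ is an admissible multiplier applied to $P_\delta v$. We have $\|P_\delta v^k\|\lesssim\|\nabla v^k\|\lesssim h$, and consequently $\|P_\delta v^k\|_{2m}^{2m}\lesssim h^{m+1}$. Using this for $k\notin[0,n]$ gives
\begin{equation}
\tn w_{2m}^{2m}\lesssim h^{m+1}+\sum_{k=0}^n\|P_\delta u^k\|_{2m}^{2m},\qquad \tn w_\infty\lesssim h^{1/2}.
\label{eq:w}
\end{equation}

The rest of $z$ is determined by $w$ and the background. Let $G$ have the admissible symbol $-(1-s_0)(1-\chi(\ell/\beta'))/\ell$, so that $z-w=-G\mathcal Lv$. Equation~\eqref{eq:ext}, Taylor's formula, and Lemma~\ref{lem:slow} show that
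\[
z=\Phi(z)+\text{negligible},\qquad \Phi(z)=w+\tau^2G\sum_{i<K}\frac{a_{i+1}z^i}{i!}.
\]
Each application of $\Phi$ gains a factor $\tau^2$ on differences of bounded functions. The $K$th iterate $Z=\Phi^K(0)$ is therefore bounded, and $z-Z$ is negligible.

Define \emph{trees} recursively: $w$ is a tree, and so is $\tau^2G(a_{i+1}T_1\cdots T_i)$ whenever $0\le i<K$ and $T_1,\dots,T_i$ are trees. The occurrences of $w$ and of the $a_i$ are the \emph{leaves}. Then $Z$ is a linear combination of trees whose number, sizes, and coefficients depend only on $K$. Introduce the Leibniz defect
\[
\Lambda(f_0,\dots,f_i)=\sum_{l=0}^i(Df_l)\prod_{l'\ne l}f_{l'}-D(f_0\cdots f_i).
\]
Expand $V(v)$ and $V'(v)$ about $U$, write $Dv=DU+Dz$, and use both identities of Lemma~\ref{lem:slow}. This gives
\begin{equation}
X=\sum_{i=1}^K\frac1{i!}\Lambda(a_i,\underbrace{Z,\dots,Z}_{i})+\text{negligible}.
\label{eq:X}
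\end{equation}
By multilinearity, it remains to consider the terms $\Lambda(a_i,T_1,\dots,T_i)$. The \emph{degree} of such a term is its total number of leaves $w$.

\begin{lemma}\label{lem:cancel}
If $\beta$ is small enough, the terms of degree at most $2m-1$ contribute nothing to $\Pi Y$.
\end{lemma}

\begin{proof}
In this proof the constants in $\mathcal O(\beta)$ depend only on $K$. Expand every leaf into modes with $\xi,\kappa\in(-\pi,\pi]$, and pick one mode for each leaf. For $0\le l\le i$, let $\xi_l$ be the sum, taken in $\mathbb R$, of the time frequencies of the leaves in the $l$th argument of $\Lambda$. The resulting monomial carries the factor
\begin{equation}
\sum_l\sigma(\xi_l)-\sigma\Bigl(\sum_l\xi_l\Bigr).
\label{eq:factor}
\end{equation}
It survives spatial summation and $\Pi$ only if its total wavenumber lies in $2\pi\Z$ and $\sum_l\xi_l$ is within $\beta$ of $2\pi\Z$. Assume that both conditions hold.

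Let $\kappa_1,\dots,\kappa_d$ be the wavenumbers of the leaves $w$. Their sum is within $\mathcal O(\beta)$ of $2\pi\Z$. We claim that
\[
\sum_s|\kappa_s|\le(2m-2)\pi+\mathcal O(\beta).
\]
This is clear if $d\le2m-2$. If $d=2m-1$, then $\sum_s\kappa_s$ is within $\sum_s(\pi-|\kappa_s|)$ of an odd multiple of $\pi$. Hence $\sum_s(\pi-|\kappa_s|)\ge\pi-\mathcal O(\beta)$, which proves the claim.

Every mode of $w$ has $|\xi|\le\theta(\kappa)+\beta/4$. By~\eqref{eq:convex} and~\eqref{eq:class},
\[
\sum_l|\xi_l|\le(2m-2)\theta(\pi)+\mathcal O(\beta)\le2\pi-3\gamma
\]
for sufficiently small $\beta<\gamma$. This forces $|\sum_l\xi_l|\le\beta$. For each $l$ we then have $2|\xi_l|\le\sum_{l'}|\xi_{l'}|+\beta\le2\pi-2\gamma$. Thus $\sigma$ is the identity at every argument in~\eqref{eq:factor}, and the factor vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Consider a term of degree at least $2m$ that contains $b$ factors $\tau^2G$. Apply H\"older's inequality at each product, measuring $2m$ of the leaves $w$ in $\tn\cdot_{2m}$ and all other leaves in $\tn\cdot_\infty$. Since $G$, $D$, and $\Pi$ are bounded in all the intermediate norms, the term contributes $\mathcal O(\tau^{2b}\tn w_{2m}^{2m})$ to $\sum_{k=1}^n|(\Pi Y)^k|$.

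If $V$ has degree at most four, then $a_i=0$ for $i>4$. By induction, a nonzero tree with $b'$ factors $\tau^2G$ then has at most $1+2b'$ leaves $w$. A nonzero term contains at most four trees, so $2m\le4+2b$. In all cases, therefore, $2b\ge g$. Lemmas~\ref{lem:balance} and~\ref{lem:cancel}, together with~\eqref{eq:w} and~\eqref{eq:X}, now give~\eqref{eq:tail}.
\end{proof}

\subsubsection{Dispersion of Grid-Scale Waves}

Short waves of the continuous equation hardly disperse. Those of the scheme do, because $\theta''>0$. We use the following case of~\cite[Theorem~2.2]{BD}. Let $\theta$ be $C^3$ with $\theta''>0$ on a compact interval, and let $\kappa$ range over a $1/N$-separated subset of that interval. For $q\ge6$, $\varepsilon>0$, and every disc $\mathcal B\subset\mathbb R^2$ of radius $\gtrsim N^2$,
\begin{equation}
\frac1{|\mathcal B|}\int_{\mathcal B}\Bigl|\sum_\kappa\hat f_\kappa e^{i(s\theta(\kappa)+y\kappa)}\Bigr|^q\,ds\,dy\lesssim N^{q/2-3+\varepsilon}\Bigl(\sum_\kappa|\hat f_\kappa|^2\Bigr)^{q/2}.
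\label{eq:BD}
\end{equation}
The reduction to the parabola in~\cite{BD} uses only Taylor's formula, so the constant is uniform under a $C^3$ bound on $\theta$ and a positive lower bound on $\theta''$.

\begin{lemma}\label{lem:free}
Let $f=P_\delta f$, and let $I$ consist of at most $N^2$ consecutive integers. Then
\[
\sum_{k\in I}\|e^{\pm ik\Theta}f\|_4^4\lesssim N^2\|f\|^4,\qquad
\sum_{k\in I}\|e^{\pm ik\Theta}f\|_q^q\lesssim N^{q/2-1+\varepsilon}\|f\|^q\quad(q\ge6).
\]
\end{lemma}

\begin{proof}
By splitting and symmetry, we may take the plus sign and assume that $f$ has spectrum in $[\delta,\pi]$. The exponential sum $\Psi$ in~\eqref{eq:BD} has bounded spectrum, so $\Psi=\Psi*\zeta$ for a fixed Schwartz function $\zeta$, and $|\Psi|^q\lesssim|\Psi|^q*|\zeta|$. Summing over the lattice points of $I\times[1,N^2]$ and applying~\eqref{eq:BD} to translated discs gives the bound $CN^{q/2+1+\varepsilon}\|f\|^q$. By periodicity, this lattice sum equals $(N/h)\sum_{k\in I}\|e^{ik\Theta}f\|_q^q$. This proves the second estimate.

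For the first we use Zygmund's squaring argument~\cite{Zygmund}. Write $\theta_l=\theta(2\pi l/N)$. The $s$th spatial Fourier coefficient of $(e^{ik\Theta}f)^2$ is $\sum_l\hat f_l\hat f_{s-l}e^{ik(\theta_l+\theta_{s-l})}$, where $0<s\le N$. For $l\ge s/2$, the numbers $\theta_l+\theta_{s-l}$ lie in $[0,2\pi-2c_0]$ and are $cN^{-2}$-separated, since $\theta''\ge c_0\delta$. The large sieve inequality~\cite{Montgomery} states that $\sum_{k\in I}|\sum_lb_le^{ik\omega_l}|^2\lesssim(|I|+\Delta^{-1})\sum_l|b_l|^2$ when the $\omega_l$ are $\Delta$-separated modulo $2\pi$. Applying it and summing over $s$ completes the proof.
\end{proof}

\section{Results and Discussion}

Our main result follows because the high modes of the nonlinear solution disperse like free waves over $N^2$ steps.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:class}; for the unfiltered scheme this means $0<\nu<\nu_{m-1}$. Let $r=3$ if $m=2$, and let $0<r<m+2+g$ if $m\ge3$. For every $R>0$ there are $c,C,h_0>0$, depending only on $V,L,m,c_0,r,R$, such that every solution of~\eqref{eq:scheme} with $h\le h_0$ and $\E^0\le R$ satisfies
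\begin{equation}
|\E^n-\E^0|\le C(\tau^2+t\tau^r)\qquad\text{for }0\le t=n\tau\le c\tau^{-r}.
\label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $\E^k\le R+2$ for $0\le k\le n$. Divide $[0,n]$ into $\mathcal O(1+th)$ blocks of at most $N^2$ steps. On a block that starts at $k_0$, Duhamel's formula reads
\[
u^{k_0+l}=\cos(l\Theta)u^{k_0}+\frac{\sin l\Theta}{\sin\Theta}\left(u^{k_0+1}-\cos\Theta\,u^{k_0}\right)-\tau^2\sum_{0<i<l}\frac{\sin(l-i)\Theta}{\sin\Theta}V'(u^{k_0+i}).
\]
On the range of $P_\delta$ the operator $1/\sin\Theta$ is bounded, and Lemma~\ref{lem:apriori} gives $\|P_\delta u^k\|+\|P_\delta V'(u^k)\|\lesssim h$. On the block, $|P_\delta u|$ is thus dominated by a sum of moduli of free waves whose $L^2$ norms add up to $\mathcal O(h+\tau^2N^2h)=\mathcal O(h)$. By Minkowski's inequality and Lemma~\ref{lem:free}, the sum of $\|P_\delta u^k\|_{2m}^{2m}$ over the block is $\mathcal O(h^2)$ if $m=2$, and $\mathcal O(h^{m+1-\varepsilon})$ if $m\ge3$. Adding the blocks and applying Proposition~\ref{prop:tail} with $S=r$ yields the inequality in~\eqref{eq:main}.

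Now choose $c$ and $h_0$ so that the right side of~\eqref{eq:main} is at most one. If $\E^k\le R+1$ for $0\le k<n$, then $\E^n\le R+2$ by Lemma~\ref{lem:apriori}, and the inequality just proved gives $\E^n\le R+1$. Induction on $n$ removes the supposition.
\end{proof}

The energy error thus keeps its natural size $\tau^2$ up to time $\tau^{2-r}$, and the solution stays bounded in the energy space up to time $c\tau^{-r}$. Table~\ref{tab} lists some values. Its last row covers the setting of~\cite{Herho}: while $\max|\phi|\le10$, the step controller used there raises $\tau$ to the cap $0.5/k_{\max}$ and then leaves it constant.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
Courant number & $m$ & General $V$, including sine-Gordon & $\phi^4$\\
\midrule
$\nu<2$ & 2 & $3$ & $3$\\
$\nu<\sqrt2$ & 3 & $5-\varepsilon$ & $7-\varepsilon$\\
$\nu<1$ & 4 & $6-\varepsilon$ & $10-\varepsilon$\\
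$\nu<2\sin(\pi/12)=0.517\ldots$ & 7 & $9-\varepsilon$ & $19-\varepsilon$\\
\bottomrule
\end{tabular}
\caption{The exponent $r$ of Theorem~\ref{thm:main} for the unfiltered scheme.}
\label{tab}
\end{table}

We now examine three cases. The first two establish optimality, and the third is an application to kinks.

Case~1 is a standing wave of the unfiltered scheme whose period is $2m$ steps.

\begin{theorem}\label{thm:standing}
Let $m\ge2$, and let $V$ be even and independent of $x$, with $V(u)=V(0)+\frac12V''(0)u^2+\mu u^{2m}+\mathcal O(u^{2m+2})$ and $\mu\ne0$. For each $\nu_*$ in a dense subset of $[\nu_m,\nu_{m-1})$ containing $\nu_m$, there are $c,C>0$, a sequence of unfiltered schemes with $h\to0$ and $\nu=\nu_*+\mathcal O(h^2)$, and solutions with $\E^0\le C$, such that
\[
|\E^n-\E^0|\ge c\,t\tau^{2m-1}-C\tau^2\qquad\text{for }0\le t=n\tau\le c\tau^{-(2m-1)}.
\]
\end{theorem}

\begin{proof}
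Take $\nu_*=\nu_mP/a$, where $a\le P$ are positive integers and $a$ is odd. Such values are dense. Put $\kappa_0=\pi a/P$, let $N$ be a multiple of $2P$, and define $\tau$ by $\tau^2(\kappa_0^2/h^2+V''(0))=\nu_m^2$. The space of grid functions with $u_{j+P}=-u_j$ is invariant, has fixed dimension $P$, and does not contain the mode $\kappa=0$. On this space define $\tilde\Theta$ by $2\cos\tilde\Theta=2\cos\Theta-\tau^2V''(0)$. Its eigenvalues lie in a fixed compact subset of $(0,\pi)$, and the eigenvalue at $\kappa_0$ is $\pi/m$. With $u=hy$, the scheme becomes
\[
y^{k+1}-2\cos\tilde\Theta\,y^k+y^{k-1}=-\tau^2h^{2m-2}\left[2m\mu(y^k)^{2m-1}+\mathcal O(h^2)\right]
\]
as long as $y$ is bounded. Take the initial data of the free solution $\cos(\kappa_0j)\cos\varphi_k$, where $\varphi_k=\pi k/m+\varphi$ and $\varphi=\pi/(4m)$. Put $s=n\tau^2h^{2m-2}$. If $s$ is below a small constant, Duhamel's formula shows that $y$ stays within $\mathcal O(s)$ of the free solution up to step $n+1$.

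Let $\tilde H$ be defined as $H$, with $\tilde\Theta$ in place of $\Theta$. Then $\E^k=\tilde H^k+LV(0)+\mathcal O(h^2)$. Identity~\eqref{eq:work} for $\tilde H$ gives
\[
\tilde H^n-\tilde H^0=h^{2m}\Bigl[2\pi\mu\,\|\cos(\kappa_0\,\cdot)\|_{2m}^{2m}\sum_{k=1}^n\cos^{2m-1}\varphi_k\,\sin\varphi_k+\mathcal O\bigl(n(s+h^2)\bigr)\Bigr].
\]
The mean of $\cos^{2m}\varphi_k$ over $2m$ steps is $4^{-m}[\binom{2m}m+2\cos2m\varphi]$. Differentiating in $\varphi$ shows that the sum above equals $2^{1-2m}n+\mathcal O(1)$. Since $nh^{2m}\asymp s\asymp t\tau^{2m-1}$, the claim follows when $s$ and $h$ are small enough.
\end{proof}

Both the $\phi^4$ and the sine-Gordon potential satisfy the hypothesis with $m=2$. For these models and a dense set of limiting Courant numbers in $[\sqrt2,2)$, the worst-case time for the energy to change by a small fixed amount is therefore exactly of order $\tau^{-3}$. The potential $u^2/2+u^6$ shows that the exponent $5$ for $m=3$ is also optimal. For every $m$, these solutions have amplitude $\mathcal O(h)$, so the power $2m$ in~\eqref{eq:tail} cannot be increased.

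Case~2 concerns $m\ge4$, where $m+2<2m-1$. A faster drift requires a wave packet that refocuses repeatedly. This occurs when $\theta$ is exactly quadratic on a band, as in the Talbot effect~\cite{Berry}. It suffices to alter the Laplacian slightly near the Nyquist wavenumber, which does not affect its spectral accuracy.

\begin{theorem}\label{thm:talbot}
Let $m\ge4$, $V=u^{2m}/(2m)$, $\nu=\nu_m$, and $0<\alpha<1$. There are $c_0,c,R>0$ with the following property. For every large $N\equiv2\pmod4$, there are a phase $\theta$ that satisfies~\eqref{eq:class} and equals $\theta_\nu$ on $[0,\pi/2]$, and a solution with $\E^0\le R$, such that
\[
\E^n-\E^0\ge c\,t\tau^{m+2}\qquad\text{at a time }t=n\tau\asymp\tau^{-(m+2)+\alpha}.
\]
In particular, Theorem~\ref{thm:main} fails for this potential for every $r>m+2$.
\end{theorem}

\begin{proof}
\emph{The phase.} Note that $\theta_\nu(\pi)=\pi/m$, and define
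\[
\theta(\pi-\eta)=\theta_\nu(\pi-\eta)+\chi(\eta/\eta_0)\Bigl[\frac\pi m+\vartheta-a\eta+\frac{b\eta^2}{2\pi}-\theta_\nu(\pi-\eta)\Bigr].
\]
Fix a small $\eta_0$, and then rational numbers $a$ and $b$ sufficiently close to $\theta_\nu'(\pi)$ and $\pi\theta_\nu''(\pi)$. By Taylor's formula, $\theta-\theta_\nu$ is small in $C^2$ for all sufficiently small $\vartheta$. Hence~\eqref{eq:class} holds uniformly in such $\vartheta$.

Fix an integer $K\ge3/\alpha$ and a small $\eta_1>0$ with $(2m-1)^{K+1}\eta_1\le\eta_0/2$. We use the modes $\kappa_l=\pi+2\pi l/N$ with $l$ even and $2\pi|l|\le\eta_1N$. If $q_0$ is a common denominator of $a$ and $b$, their phases are
\[
\theta(\kappa_l)=\frac\pi m+\vartheta+\frac{2\pi\lambda_l}{q_0N^2},\qquad \lambda_l=q_0(bl^2-aN|l|)\in\Z .
\]
There are $\gtrsim N^{2m-1}$ tuples $(l_1,\dots,l_{2m})$ with sum zero, and $\sum_i\lambda_{l_i}$ takes $\mathcal O(N^2)$ values. Some value $\lambda$ is therefore taken $\gtrsim N^{2m-3}$ times. Choose $\vartheta=-\pi\lambda/(mq_0N^2)$, which is $\mathcal O(\eta_1)$. Then the number $\mathcal N$ of tuples with $\sum_i\kappa_{l_i}\in2\pi\Z$ and $\sum_i\theta(\kappa_{l_i})=2\pi$ satisfies $\mathcal N\gtrsim N^{2m-3}$.

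\emph{The solution.} The free wave
\[
(y_0)^k_j=N^{-3/2}\sum_l\cos\Bigl(k\theta(\kappa_l)+j\kappa_l+\frac{\pi}{4m}\Bigr)
\]
has period $n_0=2mq_0N^2$ in $k$, and $\|y_0^k\|\lesssim h$. Let $u$ solve~\eqref{eq:scheme} with the same two initial levels, so that $\E^0\lesssim1$. Set
\[
J=\lfloor h^{-m-1+\alpha}\rfloor,\qquad n=Jn_0,\qquad s=Jh^{m+1}\asymp h^\alpha\asymp t\tau^{m+2}.
\]
Write $|\cdot|_q$ for the unweighted $\ell^q$ norm over $0\le k\le n+1$ and $0\le j<N$. The symbol $\lessapprox$ allows a factor $C_\varepsilon N^\varepsilon$ for any $\varepsilon>0$. We claim that
\begin{equation}
|u-y_0|_{2m}\lessapprox sJ^{1/(2m)}h^{1/2},\qquad |u|_\infty\lessapprox h^{1/2}.
\label{eq:close}
\end{equation}

We have $u=y_0-\tau^2\mathcal GV'(u)$, where $(\mathcal GF)^k=\sum_{0<i<k}\frac{\sin(k-i)\Theta}{\sin\Theta}F^i$. For spectra in $|\kappa|\ge\pi/2$, Lemma~\ref{lem:free} on $\mathcal O(J)$ blocks gives $|e^{\pm ik\Theta}f|_q\lessapprox J^{1/q}\|f\|_{\ell^2}$ for $6\le q\le\infty$, the endpoint being trivial. Compose this estimate with its dual. The Christ-Kiselev lemma~\cite{CK} states that an operator bounded from $\ell^{q_1}$ to $\ell^{q_2}$ in time, with $q_1<q_2$ and values in Banach spaces, remains bounded when its kernel is restricted to $i<k$. For the same spectra we thus obtain
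\[
|\mathcal GF|_q\lessapprox J^{1/q+1/(2m)}|F|_{2m/(2m-1)}.
\]
Define $y_{i+1}=y_0-\tau^2\mathcal GV'(y_i)$. As $V'$ is an odd power, the spectrum of $y_i$ lies within $(2m-1)^i\eta_1$ of $\pi$ modulo $2\pi$. The estimates above therefore apply for $i\le K$, and H\"older's inequality gives by induction
\begin{equation}
|y_0|_q\lessapprox J^{1/q}h^{1/2},\qquad |y_{i+1}-y_i|_q\lessapprox s^{i+1}J^{1/q}h^{1/2}\qquad(0\le i\le K,\ 6\le q\le\infty).
\label{eq:picard}
\end{equation}

The remainder $\rho=u-y_{K+1}=-\tau^2\mathcal G[V'(u)-V'(y_K)]$ may contain low modes. However, all these functions change sign under $j\mapsto j+N/2$, so the mode $\kappa=0$ is absent. On such functions the kernel of $\mathcal G$ is bounded by $N^{-1}\sum_{\kappa\ne0}1/\sin\theta(\kappa)\lesssim\log N$. Since $2m-2\ge6$, estimate~\eqref{eq:picard} gives $\tau^2|y_i|_{2m-2}^{2m-2}\lessapprox s$ for $i\le K+1$. As long as $\|\rho^i\|_\infty\le h^2$ for $i<k$, it follows that
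\[
\|\rho^k\|_\infty\lessapprox\left(s+\tau^2nNh^{4m-4}\right)\Bigl(\max_{i<k}\|\rho^i\|_\infty+|y_{K+1}-y_K|_\infty\Bigr).
\]
The first factor is $\mathcal O(s)$, because $n\lesssim h^{-m-3}$. Induction on $k$ gives $|\rho|_\infty\lessapprox s^{K+2}\lesssim s^2h^3$. Together with~\eqref{eq:picard} and $nN\asymp JN^3$, this proves~\eqref{eq:close}.

\emph{The energy gain.} The multiplier $M$ has a Lipschitz symbol and so is bounded on $\ell^{2m}$. Also $MD_0y_0=\partial_ky_0$, where $k$ is treated as a real variable in the formula for $y_0$. By~\eqref{eq:work}, \eqref{eq:close}, and H\"older's inequality,
\[
H^n-H^0=-\frac h{2m}\sum_{k=1}^n\sum_j\partial_k\bigl[((y_0)^k_j)^{2m}\bigr]+\mathcal O(N^\varepsilon s^2).
\]
The sum runs over full periods. It selects the products of exponentials with $\sum\pm\kappa_{l_i}\in2\pi\Z$ and $\sum\pm\theta(\kappa_{l_i})\in2\pi\Z$, and the derivative multiplies each by $i\sum\pm\theta(\kappa_{l_i})$. All phases are $\pi/m+\mathcal O(\eta_1)$. A nonzero contribution therefore requires equal signs and total phase $\pm2\pi$. With the chosen phase shift $\pi/(4m)$, the main term equals
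\[
\frac{2\pi}{m4^m}\,hN^{1-3m}\,n\,\mathcal N\gtrsim Jh^{m+1}=s .
\]
The potential energy is $\lessapprox h^m$ by~\eqref{eq:close}. Hence $\E^n-\E^0\gtrsim s$ for large $N$.
\end{proof}

Case~3 is the static kink. Here we use the energy method, as~\cite{BFG} does for Schr\"odinger ground states. Let $E_{\rm s}(f)=\int_0^L[\frac12f_x^2+V(x,f)]\,dx$ on periodic $H^1$ functions, with the additional constraint $f(x+L/2)=-f(x)$ for $\phi^4$. Let $\mathcal M$ be its set of minimizers. In the two kink formulations of Section~2.1 on a long interval, these are the static kinks. We write $\mathcal I$ for real trigonometric interpolation.

\begin{corollary}
Consider the unfiltered scheme in either kink formulation, with $r$ as in Theorem~\ref{thm:main}. For every $\eta>0$ there is $\eta'>0$ such that, if $h\le\eta'$ and $\E^0\le\min E_{\rm s}+\eta'$, then
\[
\operatorname{dist}_{H^1}(\mathcal I\bar u^n,\mathcal M)+\|p^n\|\le\eta\qquad\text{for }0\le n\tau\le\eta'\tau^{-r}.
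\]
\end{corollary}

\begin{proof}
We have $M\ge1$ and $\ip{Af}f\ge\int_0^L|\partial_x\mathcal If|^2dx$, and the rectangle rule has error $\mathcal O(h)$ on bounded sets of $H^1$. Theorem~\ref{thm:main} thus gives
\[
E_{\rm s}(\mathcal I\bar u^n)+c\|p^n\|^2\le\E^n+Ch\le\min E_{\rm s}+C\eta'.
\]
It remains to see that minimizing sequences approach $\mathcal M$ in $H^1$. Such a sequence is bounded in $H^1$, after subtracting multiples of $2\pi$ in the sine-Gordon case. A subsequence converges weakly and uniformly, and its limit is a minimizer by lower semicontinuity. The norms of the derivatives then converge, so the convergence is strong.
\end{proof}

The hypothesis holds on fine grids when $u^0=u^1$ samples a minimizer, and it allows any perturbation that is small in the energy norm. At $\nu=1/2$, the numerical kink is therefore orbitally stable up to times $\tau^{-9+\varepsilon}$ for sine-Gordon and $\tau^{-19+\varepsilon}$ for $\phi^4$.

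\section{Conclusions}

We have proved that the pseudo-spectral St\o rmer-Verlet scheme nearly conserves energy over polynomially long times, for Klein-Gordon fields of arbitrary finite energy and at every stable Courant number. The general exponents, $3$ for $m=2$ and $m+2$ for $m\ge3$, cannot be increased within the class~\eqref{eq:class}. For $m=2,3$ they cannot be increased for the unfiltered scheme either. Proposition~\ref{prop:tail} identifies a quantity that can be monitored during a run, the $L^{2m}$ norm of the high Fourier modes.

Some questions remain open. For the unfiltered scheme with $m\ge4$, we know only that the optimal general exponent lies between $m+2$ and $2m-1$. By Theorem~\ref{thm:talbot}, any improvement must use finer properties of the arcsine than smoothness and curvature. We have not shown that the quartic exponent $3m-2$ is optimal for $m\ge3$. Finally, the estimates are asymptotic as $h\to0$ with a constant timestep, and their constants, which depend on the energy and the domain length, have not been evaluated.

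\section*{Open Research}

This study is analytical. No simulations were performed, and no code or data were generated.

\begin{thebibliography}{99}

\bibitem{Manton} N. Manton and P. Sutcliffe, \textit{Topological Solitons} (Cambridge University Press, Cambridge, 2004).

\bibitem{Campbell} D. K. Campbell, J. F. Schonfeld, and C. A. Wingate, ``Resonance structure in kink-antikink interactions in $\phi^4$ theory,'' Physica D \textbf{9}, 1 (1983).

\bibitem{Herho} S. H. S. Herho and S. N. Kaban, ``\texttt{amangkurat}: A Python library for symplectic pseudo-spectral solution of the idealized (1+1)D nonlinear Klein-Gordon equation,'' arXiv:2512.22635 (2025).

\bibitem{BG} G. Benettin and A. Giorgilli, ``On the Hamiltonian interpolation of near-to-the-identity symplectic mappings with application to symplectic integration algorithms,'' J. Stat. Phys. \textbf{74}, 1117 (1994).

\bibitem{HLW} E. Hairer, C. Lubich, and G. Wanner, ``Geometric numerical integration illustrated by the St\"ormer-Verlet method,'' Acta Numer. \textbf{12}, 399 (2003).

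\bibitem{Hairer} E. Hairer, ``Challenges in geometric numerical integration,'' in \textit{Trends in Contemporary Mathematics} (Springer, Cham, 2014).

\bibitem{Cano} B. Cano, ``Conserved quantities of some Hamiltonian wave equations after full discretization,'' Numer. Math. \textbf{103}, 197 (2006).

\bibitem{CHL} D. Cohen, E. Hairer, and C. Lubich, ``Conservation of energy, momentum and actions in numerical discretizations of non-linear wave equations,'' Numer. Math. \textbf{110}, 113 (2008).

\bibitem{AKB} C. Abou Khalil and J. Bernier, ``Almost conservation of the harmonic actions for fully discretized nonlinear Klein-Gordon equations at low regularity,'' arXiv:2406.12363 (2024).

\bibitem{FG} E. Faou and B. Gr\'ebert, ``Hamiltonian interpolation of splitting approximations for nonlinear PDEs,'' Found. Comput. Math. \textbf{11}, 381 (2011).

\bibitem{BFG} D. Bambusi, E. Faou, and B. Gr\'ebert, ``Existence and stability of ground states for fully discrete approximations of the nonlinear Schr\"odinger equation,'' Numer. Math. \textbf{123}, 461 (2013).

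\bibitem{FMS} E. Faou, G. Maierhofer, and K. Schratz, ``Fully discrete backward error analysis for the midpoint rule applied to the nonlinear Schr\"odinger equation,'' arXiv:2505.03271 (2025).

\bibitem{HL} E. Hairer and C. Lubich, ``Symmetric multistep methods over long times,'' Numer. Math. \textbf{97}, 699 (2004).

\bibitem{BF} J. Bernier and E. Faou, ``Existence and stability of traveling waves for discrete nonlinear Schr\"odinger equations over long times,'' SIAM J. Math. Anal. \textbf{51}, 1607 (2019).

\bibitem{Schlick} T. Schlick, M. Mandziuk, R. D. Skeel, and K. Srinivas, ``Nonlinear resonance artifacts in molecular dynamics simulations,'' J. Comput. Phys. \textbf{140}, 1 (1998).

\bibitem{Bourgain} J. Bourgain, ``A remark on normal forms and the `$I$-method' for periodic NLS,'' J. Anal. Math. \textbf{94}, 125 (2004).

\bibitem{IZ} L. I. Ignat and E. Zuazua, ``Numerical dispersive schemes for the nonlinear Schr\"odinger equation,'' SIAM J. Numer. Anal. \textbf{47}, 1366 (2009).

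\bibitem{ORS} A. Ostermann, F. Rousset, and K. Schratz, ``Error estimates of a Fourier integrator for the cubic Schr\"odinger equation at low regularity,'' Found. Comput. Math. \textbf{21}, 725 (2021).

\bibitem{BD} J. Bourgain and C. Demeter, ``The proof of the $l^2$ decoupling conjecture,'' Ann. Math. \textbf{182}, 351 (2015).

\bibitem{Zygmund} A. Zygmund, ``On Fourier coefficients and transforms of functions of two variables,'' Studia Math. \textbf{50}, 189 (1974).

\bibitem{Montgomery} H. L. Montgomery, ``The analytic principle of the large sieve,'' Bull. Am. Math. Soc. \textbf{84}, 547 (1978).

\bibitem{Berry} M. V. Berry and S. Klein, ``Integer, fractional and fractal Talbot effects,'' J. Mod. Opt. \textbf{43}, 2139 (1996).

\bibitem{CK} M. Christ and A. Kiselev, ``Maximal functions associated to filtrations,'' J. Funct. Anal. \textbf{179}, 409 (2001).

\end{thebibliography}
\end{document}
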